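\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,longtable}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\h}{\mathfrak h}
\newcommand{\CC}{\mathbb C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\V}[3]{$\mathbf{#1}\,[#2]\ (#3)$}
\title{Unitary representations of rational Cherednik algebras\\ of exceptional type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the unitary irreducible lowest weight representations of the rational Cherednik algebras of types $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ and $H_4$, for all real values of the parameters. Together with the work of Etingof, Stoica and Griffeth, this completes the classification for all finite Coxeter groups. For an arbitrary complex reflection group, we give a necessary and sufficient condition for unitarity in terms of finitely many tensor product multiplicities.
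\end{abstract}

\section{Introduction}

Let $W$ be a finite reflection group. Its rational Cherednik algebra depends on a parameter $c$, and has an irreducible lowest weight module $L_c(\tau)$ for each irreducible representation $\tau$ of $W$. For real $c$ this module carries a contravariant Hermitian form. Cherednik asked for the set $U(\tau)$ of parameters at which the form is positive definite.

Etingof and Stoica, with an appendix by Griffeth \cite{ES}, solved this problem for symmetric groups: $U(\tau)$ is an interval together with finitely many explicit points $1/k$. They also treated cyclic and dihedral groups. Griffeth \cite{Gr} then solved it for $G(r,1,n)$, and with it for the classical Weyl groups. These results rely on diagonalizing a commutative subalgebra which is special to the monomial groups. For the exceptional Coxeter groups, the known cases include the exterior powers of the reflection representation at constant $c$ \cite{ES}, and some submodules of the polynomial representation, studied by Feigin and Shramov \cite{FS}. Signatures of the form were studied in \cite{Ve,SA}.

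In this paper we find $U(\tau)$ for every irreducible representation of every exceptional Coxeter group (Theorems \ref{H}, \ref{F4} and \ref{E}). Unitarity for a product of groups is tested factor by factor, so this settles Cherednik's problem for all real reflection groups. In types $H_3,H_4,E_6,E_7,E_8$, each $U(\tau)$ is an interval together with finitely many points. The total numbers of positive isolated points are $2,6,6,20,34$ respectively. For example, in type $E_8$,
$$U(\phi_{50,56})=[-\tfrac1{12},\tfrac19]\cup\{\tfrac16,\tfrac14,\tfrac13\}.$$
In type $F_4$ we allow unequal parameters.

We also prove a criterion valid for all complex reflection groups (Theorem \ref{crit}). It decides unitarity by inverting one unitriangular matrix of multiplicities, and needs no knowledge of the character of $L_c(\tau)$. We do not tabulate its outcome for the non-real exceptional groups.

The starting point is the analogue of the Dirac inequality criterion of Enright, Howe and Wallach \cite{EHW}. Dirac inequalities for Cherednik algebras appear in \cite{Ci,HW}. The main new tool is Proposition \ref{obs}(iii): the first vector of negative norm in $L_c(\tau)$ produces a composition factor of the Verma module at a parameter closer to $0$. There the blocks are small, and few possibilities remain. The classification thus reduces to checks that can be made by hand, from character data which we reproduce.

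Section 2 fixes notation and lists the results we quote. Section 3 treats arbitrary reflection groups. Section 4 specializes to real groups and settles $H_3$, $H_4$ and $F_4$. Section 5 deals with type $E$.

\section{Preliminaries}

\subsection{Lowest weight modules}

We use the conventions of \cite{ES}. Let $W$ be a finite group generated by unitary reflections of $\h$, and $S$ its set of reflections. For $s\in S$ let $\alpha_s\in\h^*$, $\alpha_s^\vee\in\h$ be a root and coroot with $(\alpha_s,\alpha_s^\vee)=2$, and write $s\alpha_s=\lambda_s\alpha_s$. A parameter is a conjugation invariant function $c$ on $S$ with $c_{s^{-1}}=\overline{c_s}$. The algebra $H_c$ is the quotient of $\CC W\ltimes T(\h\oplus\h^*)$ by
$$[x,x']=[y,y']=0,\qquad [y,x]=(y,x)-\sum_{s}c_s(y,\alpha_s)(x,\alpha_s^\vee)s\qquad(x,x'\in\h^*,\ y,y'\in\h).$$
Let $y_i$ be an orthonormal basis of $\h$ and $x_i$ the dual basis.

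The Verma module $M_c(\tau)=\CC[\h]\otimes\tau$ has a $W$-invariant Hermitian form $\beta_c$, positive on $\tau$, for which $x_i$ is adjoint to $y_i$. Its kernel is the maximal proper submodule $J_c(\tau)$, and $L_c(\tau)=M_c(\tau)/J_c(\tau)$. The set $U(\tau)$ is closed, and $U(\chi\otimes\tau)=\chi U(\tau)$ for a linear character $\chi$ \cite[Section 3.1]{ES}.

Let $h_c(\sigma)\in\mathbb R$ be the scalar by which $z=\frac12\dim\h-\sum_s\frac{2c_s}{1-\lambda_s}s$ acts on $\sigma\in\operatorname{Irr}W$. The Euler element $\sum x_iy_i+z$ acts in degree $k$ of $M_c(\tau)$ by $h_c(\tau)+k$.

\subsection{Types}

A \emph{type} of a graded subquotient of $M_c(\tau)$ is a pair $(\sigma,k)$ such that $\sigma$ occurs in degree $k$. Put
$$\delta_c(\sigma,k)=k+h_c(\tau)-h_c(\sigma).$$
For $k\ge1$, call the pair \emph{good}, \emph{critical} or \emph{bad} according as this number is positive, zero or negative. A vector $v$ of type $(\sigma,k)$ satisfies
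\begin{equation}\label{euler}
\delta_c(\sigma,k)\,v=\sum_i x_iy_iv,\qquad
\delta_c(\sigma,k)\,\beta_c(v,v)=\sum_i\beta_c(y_iv,y_iv).
\end{equation}
A \emph{walk} of length $k$ is a sequence $\rho_0,\dots,\rho_k$ in $\operatorname{Irr}W$ with $\rho_{j+1}\subset\rho_j\otimes\h^*$. We write $b(\sigma)$ for the least degree in which $\sigma$ occurs in $\CC[\h]$.

\subsection{Results on Weyl groups}\label{quoted}

For real $W$, put $\tau'=\tau\otimes\sgn$, and let $D_\tau$ be the eigenvalue of $\sum_{s\in S}s$ on $\tau$. Thus $D_{\tau'}=-D_\tau$. The symbol $d_b$ denotes the representation $\phi_{d,b}$, of dimension $d$ and with $b(\phi_{d,b})=b$.

In Section 5 we use the following facts, for a Weyl group and constant $c=-r/e<0$ in lowest terms.
\begin{itemize}
\item[(B1)] The blocks of category $\mathcal O$ are those of the Hecke algebra at a primitive $e$-th root of unity \cite{GGOR}. In particular $M_c(\tau)$ is irreducible if $\tau$ has defect zero, that is, if $\Phi_e$ does not divide its Schur element.
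\item[(B2)] Let $(\tau_0,\dots,\tau_p)$ be a block of defect one, listed by decreasing $D$; we call it a \emph{tree}. For $c=-1/e$ one has $J_c(\tau_0)=0$ and $J_c(\tau_i)\cong L_c(\tau_{i-1})$ for $i\geq1$ \cite[Theorem 5.15]{Ro}.
\item[(B3)] The module $M_{-1/e}(\sgn)$ contains $L_{-1/e}(\tau)$, where $\tau$ is the label of the sign representation of the Hecke algebra in the canonical basic set \cite{CGG}. By \cite[Table 1]{Ge}, for $e=3$ this label is $15_4$, $15_7$, $50_8$ in types $E_6,E_7,E_8$. For $e=4$ it is $70_9$ in type $E_7$ and $175_{12}$ in type $E_8$.
\end{itemize}
Character tables and blocks are in \cite{GP}, fake degrees in \cite{BL}, and restriction tables in \cite{Al}.

\section{General properties of the unitarity locus}

\subsection{A criterion for unitarity}

\begin{lemma}\label{basic}
(i) $J_c(\tau)$ is generated over $\CC[\h]$ by vectors of critical types.

(ii) Suppose $L_c(\tau)$ has no bad type of degree less than $k$. Then $\beta_c$ is positive definite on $L_c(\tau)$ in degrees less than $k$, and $L_c(\tau)$ has no critical type of degree at most $k$.

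(iii) $L_c(\tau)$ is unitary if and only if it has no bad type.
\end{lemma}

\begin{proof}
By (\ref{euler}), a vector of $J_c(\tau)$ of noncritical type lies in $\h^*J_c(\tau)$. This gives (i).

A nonzero $v\in L_c(\tau)$ of positive degree is not killed by all the $y_i$. If the form is positive definite in the preceding degree, (\ref{euler}) shows that $\delta_c$ is nonzero on the type of $v$ and has the sign of $\beta_c(v,v)$. Induction on the degree gives (ii) and (iii).
\end{proof}

An \emph{obstruction} is a bad type of $L_c(\tau)$ of least degree. By (i), a bad type $(\sigma,k)$ of $M_c(\tau)$ occurs in $L_c(\tau)$ if $\sigma\not\subset\rho\otimes S^{k-j}\h^*$ for every critical type $(\rho,j)$ of $M_c(\tau)$ with $j<k$. In that case we say that it \emph{survives}.

Let $P_k(\tau)$ be the set of $c$ for which all types of $M_c(\tau)$ of degrees $1,\dots,k$ are good. It is an open convex polyhedron containing $0$. Put $P(\tau)=\bigcap_kP_k(\tau)$.

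\begin{corollary}\label{walls}
$\overline{P(\tau)}\subset U(\tau)\subset P(\tau)\cup\bigcup_k\partial P_k(\tau)$.
\end{corollary}

\begin{proof}
The first inclusion follows from Lemma \ref{basic}(iii). Let $c\in U(\tau)$, and let $k$ be least with $c\notin P_k(\tau)$. A bad type of degree $k$ would survive, so there is none. Hence $tc\in P_k(\tau)$ for $0\le t<1$.
\end{proof}

For real $r\ge0$, define a matrix indexed by $\operatorname{Irr}W$ by
$$(T_r)_{\rho\sigma}=[\rho\otimes S^{\,h_c(\sigma)-h_c(\rho)-r}\h^*:\sigma],$$
where $S^a=0$ unless $a\in\mathbb Z_{\ge0}$. Only finitely many $T_r$ are nonzero. The matrix $T_0$ is unitriangular when $\operatorname{Irr}W$ is ordered by $h_c$. Let $\nu=(\nu_\rho)$ be row $\tau$ of $T_0^{-1}$, and put
$$\chi_c(\tau)=\sum_\rho\nu_\rho[M_c(\rho)].$$
Here $M_c(\rho)$ is regarded as starting in degree $k_\rho=h_c(\rho)-h_c(\tau)$. Thus $\chi_c(\tau)$ is obtained from $[M_c(\tau)]$ by cancelling the critical types with Verma modules, one degree at a time.

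\begin{theorem}\label{crit}
$L_c(\tau)$ is unitary if and only if row $\tau$ of $T_0^{-1}T_r$ vanishes for every $r>0$. In that case $[L_c(\tau)]=\chi_c(\tau)$. Otherwise the two characters agree up to and including the degree of an obstruction.
\end{theorem}

\begin{proof}
Write $[L_c(\tau)]=\sum n_\rho[M_c(\rho)]$. Then $(nT_r)_\sigma$ is the multiplicity in $L_c(\tau)$ of the pair $(\sigma,k)$ with $\delta_c(\sigma,k)=-r$. If $L_c(\tau)$ is unitary, it has neither critical nor bad types. So $n=\nu$ and $\nu T_r=0$ for $r>0$.

Otherwise let $(\sigma,k)$ be an obstruction. By Lemma \ref{basic}(ii), $nT_0$ and $\nu T_0$ agree at all $\rho$ with $k_\rho\le k$. By triangularity, so do $n$ and $\nu$. Hence the characters agree in degrees at most $k$, and $(\nu T_r)_\sigma>0$ for $r=-\delta_c(\sigma,k)$.
\end{proof}

\subsection{Obstructions}

\begin{proposition}\label{obs}
Let $(\sigma,k)$ be an obstruction for $L_c(\tau)$.

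(i) There is a walk $\tau=\rho_0,\dots,\rho_k=\sigma$ such that, for $0<j<k$, the pair $(\rho_j,j)$ is good and $\rho_j\subset\sigma\otimes S^{k-j}\h$.

(ii) Let $R$ be $\CC[\h]$, the coinvariant algebra, or, for real $W$, the space $\Hh$ of polynomials killed by the Laplacian. Then
\begin{equation}\label{count}
\sum_\rho\nu_\rho\,[\rho\otimes R_{k-k_\rho}:\sigma]>0.
\end{equation}
Moreover $\sigma\subset\tau\otimes R_k$. In particular $k\le|S|$.

(iii) Let $t\in(0,1)$ be defined by $\delta_{tc}(\sigma,k)=0$. Then $L_{tc}(\sigma)$ is a composition factor of $J_{tc}(\tau)$.
\end{proposition}

\begin{proof}
Fix a copy of $\sigma$ in degree $k$ of $L_c(\tau)$, and let $Y$ be the $S\h$-module it generates. The types of $Y$ in degrees $1,\dots,k-1$ are good, by Lemma \ref{basic}(ii).

(i) Starting from $\rho_k=Y_k$, choose $\rho_j$ inside the nonzero space $\h\cdot\rho_{j+1}\subset Y_j$.

(ii) The representation $\sigma$ does not occur in a lower degree of $L_c(\tau)$, since it would be bad there. So the generating series of its multiplicities in $\chi_c(\tau)$ begins with a positive multiple of $q^k$. Replacing $\CC[\h]$ by $R$ multiplies this series by a series with constant term $1$, which gives (\ref{count}). For the same reason, our copy of $\sigma$ is nonzero modulo the action of invariants of positive degree. Hence $\sigma\subset\tau\otimes R_k$.

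(iii) As in \cite[Section 3.2]{ES}, define a self-adjoint operator $F_c$ on $\CC[\h]\otimes\tau$ by $\beta_c(v,v')=\beta_0(F_cv,v')$. It commutes with $W$, and $F_cy_i=\partial_iF_c$. It therefore identifies $L_c(\tau)$ with the $\beta_0$-orthogonal complement $\Pi_c$ of $J_c(\tau)$, and turns the $y_i$ into ordinary derivatives. Regard $Y$ as a subspace of $\Pi_c$.

Put $J=J_{tc}(\tau)$, and suppose that $(\sigma,k)$ is not a type of $J/\h^*J$. Since $\delta_{tc}(\rho,j)=t\delta_c(\rho,j)+(1-t)j$, the types of $Y$ in degrees $1,\dots,k-1$ are good for $tc$. By Lemma \ref{basic}(i), no type of $Y$ is then a type of $J/\h^*J$.

We claim that $Y\subset\Pi_{tc}$. This is clear in degree $0$. If $Y_{j-1}$ is orthogonal to $J$, then $Y_j$ is orthogonal to $\h^*J$, because $\partial_i$ is adjoint to $x_i$. As $Y$ and $J/\h^*J$ have no common type, $Y_j$ is orthogonal to $J$.

So $Y$ embeds in $L_{tc}(\tau)$, compatibly with $W$ and the $y_i$. By (\ref{euler}) and induction, $\beta_{tc}$ is positive definite on $Y_j$ for $j<k$. For $0\neq v\in Y_k$, (\ref{euler}) now reads $0=\sum\beta_{tc}(y_iv,y_iv)>0$, which is absurd.

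Hence $\sigma$ occurs in $J/\h^*J$. The contragredient dual of $J$ then contains a singular copy of $\sigma$, so it has $L_{tc}(\sigma)$ as a composition factor. It has the same composition factors as $J$.
\end{proof}

\begin{remark}
By Theorem \ref{crit} and the bound $k\le|S|$, the set $U(\tau)$ is a union of faces of the finite arrangement $\delta_c(\sigma,k)=0$, $1\le k\le|S|$.
\end{remark}

\section{Real reflection groups}

From now on $W$ is real, so $\h\cong\h^*$. The constituents of $\tau\otimes\h$ are called the \emph{neighbours} of $\tau$.

\subsection{Modules with small support}

\begin{proposition}\label{thin}
Let $W_0$ be a parabolic subgroup, $V=\h^{W_0}$ and $\h_0=V^\perp$. Let $\xi\in\operatorname{Irr}W_0$ satisfy $L_c(W_0,\h_0,\xi)=\xi$. Suppose that $\tau|_{W_0}$ contains $\xi$, but no constituent of $\xi\otimes\h_0$. Then every irreducible representation of $W$ occurring in $L_c(\tau)$ occurs in $\Ind_{W_0}^W\xi$.
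\end{proposition}

By Lemma \ref{basic}, the condition on $\xi$ says that all types of degree $1$ in its Verma module are critical.

\begin{proof}
Let $\pi$ be the projection of $\tau$ onto its $\xi$-isotypic part. View $M_c(\tau)$ as the space of polynomial maps $f:\h\to\tau$, and put
$$K=\{f:\ \pi(wf(w^{-1}p))=0\ \text{ for all }w\in W,\ p\in V\}.$$
This is a proper $\CC W\ltimes\CC[\h]$-submodule, and all constituents of $M_c(\tau)/K$ occur in $\Ind\xi$. It suffices to show that $K$ is an $H_c$-submodule. For this we need $\pi((yf)(p))=0$ for $f\in K$, $y\in\h$ and generic $p\in V$. We have
$$(yf)(x)=\partial_yf(x)-\sum_sc_s\alpha_s(y)\,s\,\frac{f(x)-f(sx)}{\alpha_s(x)}.$$

Consider first the terms with $s\notin W_0$. Since $\pi(sf(sp))=0$, they contribute $-\pi(Z_yf(p))$, where
$$Z_y=\sum_{s\notin W_0}c_s\frac{\alpha_s(y)}{\alpha_s(p)}s.$$
For $y\in V$ this contribution is zero, because $Z_y$ commutes with $W_0$ and $\pi f(p)=0$. For $y\in\h_0$ it is zero because $y\otimes v\mapsto\pi Z_yv$ is a $W_0$-map from $\h_0\otimes\tau$ to a multiple of $\xi$.

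The remaining terms vanish for $y\in V$, since $\pi f$ vanishes on $V$. For $y\in\h_0$ they give $(yg)(0)$, where $g(x)=\pi f(p+x)$, $x\in\h_0$, is an element of a sum of copies of $M_c(W_0,\h_0,\xi)$. Now $g(0)=0$, and the functions vanishing at $0$ form a submodule by hypothesis. So $(yg)(0)=0$.
\end{proof}

\subsection{Constant parameters}

Let $c=-1/\kappa$ with $\kappa>0$. The \emph{slope} of $(\sigma,k)$ is $(D_\sigma-D_\tau)/k$. A pair is good, critical or bad according as its slope is less than, equal to or greater than $\kappa$.

Let $m_k(\tau)$ be the maximum of $0$ and the slopes of the types of $M_c(\tau)$ of degrees $1,\dots,k$. Put
$$\ell(\tau)=\max_km_k(\tau),\qquad X(\tau)=\{\kappa:\ 0<\kappa<\ell(\tau),\ -1/\kappa\in U(\tau)\}.$$
Corollary \ref{walls} gives
\begin{equation}\label{records}
X(\tau)\subset\{m_1(\tau),m_2(\tau),\dots\}.
\end{equation}
If $W$ has one class of reflections, it also gives
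\begin{equation}\label{shape}
U(\tau)=\Bigl[-\frac1{\ell(\tau)},\frac1{\ell(\tau')}\Bigr]\ \cup\ \Bigl\{-\frac1\kappa:\kappa\in X(\tau)\Bigr\}\ \cup\ \Bigl\{\frac1\kappa:\kappa\in X(\tau')\Bigr\}.
\end{equation}
For the trivial representation $\ell=0$, and that end of the interval is infinite. For other $\tau$, the module $M_c(\tau)$ is reducible at $\kappa=\ell(\tau)$, by Lemma \ref{basic}(ii).

Let $\mu_k(\tau)$ be the largest slope of a pair $(\sigma,k)$ such that a walk of length $k$ joins $\tau$ to $\sigma$.

\begin{lemma}\label{low}
We have $m_k\le\max(0,\mu_1,\dots,\mu_k)$, with equality for $k\le3$. If $(\sigma,4)$ has slope greater than $m_3$ and $[\tau\otimes\h^{\otimes4}:\sigma]$ is odd, then $(\sigma,4)$ is a type of $M_c(\tau)$.
\end{lemma}

\begin{proof}
The inequality is clear. For the rest we use the Dirac inequality \cite{Ci,HW}. On $M_c(\tau)\otimes\wedge\h^*$, the operators $d=\sum x_i\otimes\iota(y_i)$ and $d^*=\sum y_i\otimes(x_i\wedge)$ are adjoint. Since $s=1-(\alpha_s\wedge)\iota(\alpha_s^\vee)$ on $\wedge\h^*$, the defining relations show that $dd^*+d^*d$ acts by $\delta_c(\sigma,k)$ on the $\sigma$-isotypic part of total degree $k$.

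If $\kappa>m_{j+1}$, the form is positive definite in degrees at most $j+1$, so this operator is nonnegative on $M_c(\tau)_j\otimes\wedge\h^*$. Thus the constituents of $\tau\otimes S^j\h\otimes\wedge^i\h$, placed in degree $i+j$, have slope at most $m_{j+1}$. For $k\le4$, every Schur functor in $\h^{\otimes k}$ occurs in some $S^j\h\otimes\wedge^i\h$ with $i\ge2$, except $S^k$ and $S^{(2,2)}$. The latter has multiplicity $2$.
\end{proof}

\subsection{Types $H_3$ and $H_4$}

For $H_3$, the representations $1_0,3_1,3_3,5_2,4_3$ have $D=15,5,5,3,0$. Their twists by the sign are $1_{15},3_6,3_8,5_5,4_4$.

For $H_4$, let $\Gamma$ be the binary icosahedral group. Name its irreducible representations by dimension, so that its McKay graph is the chain $1,2,3,4,5,6,\bar4,\bar2$ with $\bar3$ attached to $6$. The group $W$ is $(\Gamma\times\Gamma)/\pm1$, extended by a reflection which exchanges the factors. Its irreducible representations are:
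\begin{itemize}
\item the two extensions $a^\pm$ of $a\boxtimes a$, with $D=\pm60/\dim a$;
\item the representations $\{a,b\}$ induced from $a\boxtimes b$, where $a\ne b$ have the same central character, with $D=0$.
\end{itemize}

\begin{theorem}\label{H}
For $H_3$ and $H_4$, the set $U(\tau)$ is given by (\ref{shape}) with the following data. Sets $X(\tau)$ which are not listed are empty.

(i) In type $H_3$, $\ell=10$ for $3_1,3_6,1_{15}$; $\ell=6$ for $5_2,5_5$; $\ell=5$ for $4_3,4_4,3_8$; and $\ell(3_3)=10/3$. Moreover $X(5_2)=\{2\}$ and $X(4_3)=\{3\}$.

(ii) In type $H_4$ the nonzero values of $\ell$ are
$$\begin{array}{c|l@{\qquad}c|l}
30&1^-,\ 2^\pm,\ \{1,3\}&15/2&\{2,6\}\\
20&3^\pm,\ \{2,4\}&20/3&\bar3^+,\ \{4,\bar2\}\\
15&4^\pm,\ \bar4^\pm,\ \bar2^-,\ \{3,5\},\ \{6,\bar2\}&6&\{3,\bar4\},\ \{3,\bar3\}\\
12&5^\pm,\ \{4,6\}&5&\{1,\bar4\},\ \{1,\bar3\},\ \{2,\bar2\}\\
10&6^\pm,\ \bar3^-,\ \{1,5\},\ \{5,\bar4\},\ \{5,\bar3\},\ \{\bar4,\bar3\}&30/7&\bar2^+
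\end{array}$$
Moreover $X(3^+)=\{10\}$, $X(4^+)=\{5,\frac{15}2\}$, $X(5^+)=\{6\}$, $X(\{4,\bar2\})=\{5\}$ and $X(\{2,\bar2\})=\{4\}$.
\end{theorem}

\begin{proof}
(i) Here $W$ is the product of $\{\pm1\}$ and the alternating group on five letters, and $\Hh_1=3_1$, $\Hh_2=5_2$, $\Hh_3=3_3+4_3$. For $\tau\ne1_0$, the largest slope is attained in degree $1$ or by $(1_0,b(\tau))$. The only positive $m_k$ below $\ell$ are $m_1(5_2)=2$ and $m_1(4_3)=3$.

For $5_2$ at $\kappa=2$, the bad types are $(1_0,2)$ and $(1_0,4)$. In these degrees $\chi_c=[M(5_2)]-[M(3_1)]-[M(3_3)]$, and the sums (\ref{count}) for $R=\Hh$ are $1-1-0$ and $1-0-1$. For $4_3$ at $\kappa=3$, the bad type is $(1_0,3)$. There $\chi_c=[M(4_3)]-[M(5_2)]$, and the sum is $1-1$. So neither module has an obstruction.

(ii) Let $n_k(a,b)=[a\otimes S^k\CC^2:b]$. These matrices satisfy $n_{k+1}=n_1n_k-n_{k-1}$, where $n_1$ is the adjacency matrix of the McKay graph. Since $\Hh_k=S^k\CC^2\boxtimes S^k\CC^2$, we have, with $n=n_k(a,b)$,
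$$[a^\varepsilon\otimes\Hh_k:b^{\pm\varepsilon}]=\tfrac12n(n\pm1),\qquad
[\{a_1,a_2\}\otimes\Hh_k:b^\pm]=n_k(a_1,b)\,n_k(a_2,b).$$
These formulas give the stated values of $\ell$. The sequence $m_k$ takes more than one positive value in six cases. For these we list the types at which it increases, followed by their slopes.
$$\begin{array}{c|l}
3^+&(2^+,1):10;\quad(1^+,2):20\\
4^+&(3^+,1):5;\quad(2^+,2):15/2;\quad(1^+,3):15\\
5^+&(4^+,1):3;\quad(3^+,2),(\bar3^+,2):4;\quad(2^+,3),(\bar2^+,3):6;\quad(1^+,4):12\\
\bar3^+&(\bar2^+,3):10/3;\quad(1^+,6):20/3\\
\{4,\bar2\}&(6^+,2):5;\quad(\bar3^+,3):20/3\\
\{2,\bar2\}&(5^+,3):4;\quad(\bar2^+,6):5
\end{array}$$
The representations $1^+,\bar2^+,\bar3^+$ each have a single neighbour, namely $2^+,\bar4^+,6^+$. So for $\tau=5^+$, the type $(\bar3^+,2)$ survives at $\kappa=3$, and $(\bar2^+,3)$ survives at $\kappa=4$. For $\tau=\bar3^+$ at $\kappa=10/3$, the type $(1^+,6)$ survives because $b(\bar2^+)=7$. By (\ref{records}), only the six points in the statement remain.

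At five of them, all bad types of $\tau\otimes\Hh$ appear in the table, and every walk to such a type passes through a critical one. Proposition \ref{obs}(i) gives unitarity.

The sixth point is $\tau=\{2,\bar2\}$, $\kappa=4$. The bad types of $\tau\otimes\Hh$ are $(\bar2^+,6)$ and $(1^+,13)$. Below degree $15$,
$$\chi_c=[M(\tau)]-[M(5^+)]+[M(3^+)]+[M(\bar3^+)],$$
with $k_\rho=0,3,5,5$. Both sums (\ref{count}) are $1-1+0+0$.
\end{proof}

\subsection{Type $F_4$}

Let $u,v$ be the values of $c$ on the two classes of reflections. Write $(D^1_\sigma,D^2_\sigma)$ for the eigenvalues of the two class sums, so that
$$\delta_c(\sigma,k)=k+u(D^1_\sigma-D^1_\tau)+v(D^2_\sigma-D^2_\tau).$$
The group $W$ maps onto $S_3\times S_3$. Let $+,0,-$ denote the trivial, two-dimensional and sign representations of $S_3$. The $25$ irreducible representations of $W$ are as follows.
\begin{itemize}
\item The pullbacks $A_{ij}$ of $i\boxtimes j$, with eigenvalues $(12i,12j)$. For $ij=++,\,0+,\,00,\,-+,\,-0,\,--$, they have $b=0,4,8,12,16,24$.
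\item $B_{ij}=\h\otimes A_{ij}$, with eigenvalues $(6i,6j)$, and $b=1,3,5,7,9,13$ in the same order.
\item $C_{ij}=\Hh_2\otimes A_{ij}$ for $i,j\ne0$, with eigenvalues $(4i,4j)$. For $ij=++,\,-+,\,--$, they have $b=2,6,10$.
\item $E_+=\wedge^2\h$, $E_-=E_+\otimes A_{-+}$ and $F=E_\pm\otimes A_{0+}$, with eigenvalues $(0,0)$ and $b=6,6,4$.
\end{itemize}
The first degree of $\sigma$ in $M_c(\tau)$ is the least value of $b$ on $\tau\otimes\sigma$. It can be found from
\begin{gather*}
\h\otimes\h=A_{++}+C_{++}+E_+,\qquad A_{0+}\otimes C_{++}=C_{++}+C_{-+},\\
\h\otimes E_+=B_{++}+B_{--}+B_{00},\qquad \h\otimes C_{++}=\textstyle\sum_{i,j\ne-}B_{ij},\\
C_{++}\otimes C_{++}=\textstyle\sum_{i,j\ne-}A_{ij}+2C_{++}+C_{+-}+C_{-+}+E_++E_-+2F.
\end{gather*}
The linear characters and the diagram automorphism generate a group of order $8$. It acts on $(u,v)$ by sign changes and interchange, and it has nine orbits on $\operatorname{Irr}W$. Let $G_\tau$ be the stabilizer of $\tau$.

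\begin{theorem}\label{F4}
In type $F_4$, the set $U(\tau)$ is the union of $\overline{P(\tau)}$ and the $G_\tau$-translates of the sets in the last column.
{\small\renewcommand{\arraystretch}{1.3}
$$\begin{array}{c|l|l}
\tau&\overline{P(\tau)}&\text{further pieces}\\\hline
A_{++}&u+v\le\frac16;\ u,v\le\frac13&\{u+v=\frac16\},\ \{2u+v=\frac12,\ u\ge\frac13\}\\
A_{0+}&v\le\frac16,\ |u|+2v\le\frac12,\ |u|\le\frac13&\{v=\frac16\},\ \{u+2v=\frac12,\ u\ge\frac13\},\\
&&\{u+v=\frac12,\ u\ge\frac12\}\\
A_{00}&|u|+|v|\le\frac12;\ |u|,|v|\le\frac13&\{u+v=\frac12,\ \frac13\le u\le\frac12\}\\
B_{++}&|u+v|\le\frac16,\ |u-v|\le\frac12&\{u=\frac13,\ -\frac12\le v\le-\frac16\}\\
B_{0+}&|v|\le\frac16,\ 2|u|+|v|\le\frac12&\{2u+v=\frac12,\ \frac14\le u\le\frac13\}\\
B_{00}&|u|+|v|\le\frac14&\\
C_{++}&|u+v|\le\frac14;\ |2u-v|,|u-2v|\le\frac12&\{2u-v=\frac12,\ \frac1{12}\le u\le\frac16\},\ \{(0,-\frac12)\},\\
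&&\{u+v=-\frac12,\ -\frac13\le u\le-\frac16\}\\
E_+&|u+v|\le\frac16,\ |u-v|\le\frac12&\\
F&|u|,|v|\le\frac16&
\end{array}$$}
\end{theorem}

\begin{proof}
Evaluate $\delta_c$ on the first occurrence of each $\sigma$. One finds that $P_k(\tau)$ is cut out by the $G_\tau$-translates of those of the following types which have degree at most $k$.
$$\begin{array}{c|l@{\qquad}c|l}
A_{++}&(B_{++},1),(B_{0+},3),(A_{0+},4)&A_{00}&(C_{--},2),(A_{-0},4)\\
A_{0+}&(B_{0+},1),(C_{-+},2),(B_{-+},3),(A_{-+},4)&B_{00}&(C_{--},1)\\
B_{++}&(A_{++},1),(E_+,1),(B_{0+},2),(A_{0+},3)&E_+&(B_{--},1),(C_{-+},2)\\
B_{0+}&(A_{0+},1),(F,1),(C_{-+},1),(A_{-+},3)&F&(B_{-0},1)\\
C_{++}&(B_{++},1),(B_{0+},1),(B_{00},1),(A_{++},2),(A_{0+},2)&&
\end{array}$$
This gives the middle column and settles $B_{00}$ and $F$. By Corollary \ref{walls}, it remains to examine the points of the $\partial P_k$ outside $\overline P$, up to $G_\tau$.

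\emph{The representations $A_{ij}$.} All such points lie in the last column, and we must show that they are unitary. On the two full lines $L_c(\tau)=\tau$. On the other pieces we apply Proposition \ref{thin} with $\xi$ trivial.

On $2u+v=\frac12$, take the rank three parabolic subgroup with six reflections of the first class and three of the second. Then $\Ind\xi=A_{++}+A_{+0}+B_{++}+B_{+0}+C_{++}$. On $u+2v=\frac12$, take its image under the diagram automorphism. In each case, the first occurrences of the five constituents have $\delta_c\ge0$ on the ray in question.

On $u+v=\frac12$, take $W_0$ of type $B_2$. The only constituents of $\Ind\xi$ with a negative eigenvalue are $C_{-+}$ and $C_{+-}$. It follows that for $A_{0+}$ the only inequality to check is $\delta_c(C_{-+},2)=-4v\ge0$. For $A_{00}$ it is $2-4|u-v|\ge0$. Both hold.

\emph{The representation $B_{++}$.} On $u+v=\pm\frac16$, $u>\frac13$, the type $(B_{0+},2)$ survives. On $u+v=-\frac16$, $\frac16<u<\frac13$, the type $(A_{0+},3)$ survives. On the listed segment the bad types are $(A_{0+},3)$ and $(A_{-+},7)$. A walk to the first passes through the critical type $(B_{0+},2)$. For generic $v$ we have $\chi_c=[M(B_{++})]-[M(B_{0+})]+[M(B_{-+})]$, and the sum (\ref{count}) for the second is
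$$[\Hh_7:B_{-+}]-[\Hh_5:B_{0+}]+[\Hh_3:B_{++}]=1-1+0.$$
Since $U(\tau)$ is closed, it contains the whole segment.

\emph{The representation $B_{0+}$.} On $\partial P_1$ with $u\geq0$, the only bad type is $(A_{-+},3)$. It survives on $v=-\frac16$, $\frac16<u<\frac13$. Every walk to it passes through $(C_{-+},1)$, which is critical on the listed segment.

\emph{The representation $C_{++}$.} On $\partial P_1$ the only possible bad types are $(A_{ij},2)$ with $ij=++,0+,+0$. The only neighbour of $A_{ij}$ is $B_{ij}$. So a point is unitary exactly when $(B_{ij},1)$ is critical for each bad $(A_{ij},2)$. This gives the listed pieces.

\emph{The representation $E_+$.} On $u+v=\frac16$, $u-v>\frac12$, the type $(C_{-+},2)$ survives.
\end{proof}

\section{Type E}

\subsection{The main theorem}

\begin{theorem}\label{E}
In types $E_6,E_7,E_8$, the set $U(\tau)$ is given by (\ref{shape}). The numbers $\ell(\tau)$ are shown in square brackets in Subsection \ref{data}. The nonempty sets $X(\tau)$ are as follows.
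{\small
$$\begin{array}[t]{l|l}
E_6&X\\\hline
20_2,\ 30_3&6\\ 15_4&3,4\\ 24_6,\ 10_9&3
\end{array}\quad
\begin{array}[t]{l|l}
E_7&X\\\hline
27_2&10\\ 56_3&8,9\\ 189_7,\ 280_8&8\\ 216_9'&7\\
168_6,\ 105_6,\ 315_7&6\\ 105_{12},\ 105_{12}',\ 15_7'&6\\
35_4&4,6\\ 21_3&2,6\\ 70_9&4\\ 15_7&3,4\\ 84_{12}&2
\end{array}\quad
\begin{array}[t]{l|l}
E_8&X\\\hline
35_2&18\\ 112_3&12,15\\ 210_4&12,14\\ 300_8,\ 1344_8&12\\ 700_6&6,12\\
1400_7,\ 2268_{10},\ 4200_{12}&10\\ 84_4&6,10\\ 3200_{16}&9\\ 1400_{11}&6,9\\
2016_{19},\ 2835_{14}'&8\\ 525_{12},\ 700_{16}&6,8\\ 972_{12}&2,8\\
448_9,\ 840_{14},\ 700_{16}',\ 175_{12}'&6\\ 175_{12}&4,6\\ 50_8&3,4,6
\end{array}$$}
\end{theorem}

After recording the data, we prove in Subsection \ref{upper} that there are no other unitary points. Subsection \ref{lower} proves that the listed points are unitary.

\subsection{Character data}\label{data}

We omit the subscript $b$ when the dimension determines the pair $\{\tau,\tau'\}$. The left column below gives $D_\tau$. Each representation is followed by $[\ell]$ if $\ell(\tau)=\ell(\tau')=\ell$, and by $[\ell(\tau),\ell(\tau')]$ otherwise. These values are part of Theorem \ref{E} and are proved below.

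Neighbours are given in parentheses. The graph of tensoring with $\h$ consists of the listed edges and their images under $\tau\mapsto\tau'$. It is determined by the character table. As a check, the sums of $\dim\sigma$ and $D_\sigma\dim\sigma$ over the neighbours of $\tau$ are $\dim\h\cdot\dim\tau$ and $(\dim\h-2)D_\tau\dim\tau$.

{\small
\begin{longtable}{r|p{0.88\textwidth}}
\multicolumn{2}{l}{Type $E_6$}\\\hline
36&$\mathbf{1_0}\,[0,12]$\\
24&\V{6_1}{12}{1}\\
18&\V{20_2}{9}{6,20_2}\\
12&\V{30_3}{8}{20_2}; \V{15_4}{6}{30}; \V{15_5}{12}{6}\\
9&\V{64_4}{9}{20_2,30,15_5,64}\\
6&\V{60_5}{6}{15_4,64,60_5}; \V{24_6}{6}{64}\\
4&\V{81_6}{8}{30,64,60_5,81,81'}\\
0&\V{80_7}{6}{60_5,24,81}; \V{60_8}{6}{60_5,80,60_8}; \V{90_8}{9}{64,81,80,60_8,90};\\
&\V{10_9}{4}{60_8}; \V{20_{10}}{12}{15_5,90}\\[6pt]
\multicolumn{2}{l}{Type $E_7$}\\\hline
63&$\mathbf{1_0}\,[0,18]$\\
45&\V{7_1}{18}{1}\\
35&\V{27_2}{14}{7}\\
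33&\V{21_3}{10,12}{27}\\
27&\V{56_3}{12}{27}; \V{35_4}{9,10}{56}; \V{21_6}{18}{7}\\
21&\V{120_4}{12}{21_3,56}; \V{105_5}{14}{27,21_6,120}; $\mathbf{15_7}\,[6,7]$\\
17&\V{189_5}{10}{35_4,120}\\
15&\V{168_6}{10}{105_5,189_5}; \V{210_6}{12}{56,105_5,189_5}; \V{105_6}{8}{15,189_5}\\
13&\V{189_7}{10}{120,168,210_6}\\
9&\V{315_7}{9}{168,210_6,105_6}; \V{280_8}{9}{189_5,315}; \V{280_9}{12}{120,210_6,280_8};\\
&\V{70_9}{6}{280_8}; \V{35_{13}}{18}{21_6,35_{13}'}\\
7&\V{405_8}{10}{189_5,189_7,315,280_9}; \V{216_9}{8}{105_6,280_8,405};\\
&\V{189_{10}}{14}{105_5,280_9,35_{13},189_{10}'}\\
5&\V{378_9}{10}{168,280_8,405,189_{10},378'}\\
3&\V{420_{10}}{10}{189_7,315,280_9,378,405',420'}; \V{210_{10}}{6}{70,216,378,210_{10}'};\\
&\V{336_{11}}{12}{210_6,405,189_{10},420,280_9',336'}; \V{84_{12}}{6}{378,210_{10}'}; \V{105_{12}}{8}{315,420'}\\
0&\V{512_{11}}{9}{280_8,405,420,210_{10},315',216',378',336',512',512'}\\[6pt]
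\multicolumn{2}{l}{Type $E_8$}\\\hline
120&$\mathbf{1_0}\,[0,30]$\\
90&\V{8_1}{30}{1}\\
72&\V{35_2}{24}{8}\\
60&\V{112_3}{20}{35}; \V{84_4}{15,18}{112}; \V{28_8}{30}{8}\\
48&\V{210_4}{18}{112}; \V{160_7}{24}{35,28}; $\mathbf{50_8}\,[9,12]$\\
42&\V{560_5}{18}{84,210}\\
40&\V{567_6}{20}{112,160,560}\\
36&\V{700_6}{14}{560}; \V{400_7}{12}{50,700_6}; \V{300_8}{18}{160}\\
30&\V{1400_7}{15}{567,700_6,300}; \V{1344_8}{15}{560,1400_7}; \V{448_9}{10,12}{1344_8};\\
&\V{1008_9}{18}{210,567,1344_8}; \V{56_{19}}{30}{28}\\
24&\V{1400_8}{12}{400,1400_7}; \V{1050_{10}}{12}{400}; \V{1575_{10}}{18}{560,1008};\\
&$\mathbf{175_{12}}\,[8]$; \V{525_{12}}{12}{1400_7}; \V{350_{14}}{24}{160,56}\\
22&\V{3240_9}{14}{700_6,1344_8,1400_8,1050,1575}\\
20&\V{2268_{10}}{14}{1400_7,1008,3240}; \V{972_{12}}{10}{3240}; \V{1296_{13}}{20}{567,1575,350}\\
18&\V{2240_{10}}{12}{448_9,3240}; \V{1400_{11}}{10}{1050,175,2240}; \V{840_{13}}{18}{300,350}\\
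15&\V{4096_{11}}{15}{1344_8,1575,2268,2240}; \V{4096_{12}}{15}{1400_7,3240,1296,840_{13},4096_{11}}\\
12&\V{4200_{12}}{12}{3240,1400_{11},4096_{11}}; \V{3360_{13}}{12}{1400_8,1050,4096_{12},4200_{12}};\\
&\V{2800_{13}}{12}{1400_8,525,2268,4096_{12}}; \V{840_{14}}{12}{840_{13}};\\
&\V{700_{16}}{9}{1400_{11}}; \V{2100_{16}}{18}{1008,1296,4096_{11}}\\
10&\V{4536_{13}}{10}{972,2240,4096_{12},4200_{12},840_{14}}\\
8&\V{2835_{14}}{10}{1400_{11},3360,4536_{13}}; \V{6075_{14}}{14}{3240,4096_{11},3360,2800,4536_{13}}\\
6&\V{4200_{15}}{12}{2240,4200_{12},700_{16},2835,6075};\\
&\V{5600_{15}}{14}{2268,4096_{12},4200_{12},2100_{16},6075,6075'};\\
&\V{3200_{16}}{12}{4096_{11},4536_{13},5600_{15},4200_{15}'}; \V{2400_{17}}{18}{1575,2100_{16},2100_{16}',6075}\\
0&\V{4480_{16}}{10}{4536_{13},4200_{15},5600_{15}}; \V{7168_{17}}{12}{4200_{12},2835,6075,3200,4480};\\
&\V{3150_{18}}{10}{4536_{13},7168}; \V{4200_{18}}{10}{4536_{13},4200_{15},7168};\\
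&\V{4536_{18}}{12}{3360,2800,5600_{15},7168}; \V{5670_{18}}{15}{4096_{11},4200_{15},5600_{15},2400,7168};\\
&\V{1344_{19}}{12}{840_{14},3150,4200_{18}}; \V{2016_{19}}{9}{2835,3150,4200_{18}};\\
&\V{5600_{19}}{15}{4096_{12},6075,3150,4200_{18},4536_{18},5670}; \V{420_{20}}{6}{1344_{19},2016};\\
&\V{1134_{20}}{18}{840_{13},1344_{19},5600_{19}}; \V{1400_{20}}{12}{2800,5600_{19}};\\
&\V{2100_{20}}{12}{2800,5600_{15}}; \V{2688_{20}}{12}{3360,7168,2016,5600_{19}};\\
&\V{1680_{22}}{20}{1296,2400,5600_{19}}; \V{168_{24}}{6}{1344_{19}};\\
&\V{448_{25}}{24}{350,1134,1680}; \V{70_{32}}{30}{56,448_{25}}
\end{longtable}}

Next we list the trees that we need, up to twisting by the sign \cite[Appendix F]{GP}. Dots mean that the tree continues symmetrically. When $e$ is the Coxeter number, the only tree consists of the $\wedge^i\h$.
{\small
$$\begin{array}{c|r|l}
W&e&\text{trees}\\\hline
E_6&9&(1,20_2,64,90,\dots)\\
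&8&(1,30,81,\dots)\\
&5&(1,24,81',64',6')\\\hline
E_7&14&(1,27,105_5,189_{10},\dots)\\
&12&(1,56,210_6,336,280_9',120',21_3')\\
&10&(1,21_3,189_7,420,405',189_5',35_4'),\ (7,27,168,378,\dots)\\
&9&(1,35_4,280_8,512,315',56',7')\\
&8&(1,105_6,216,280_8',189_5',21_3'),\ (7,120,189_7,105_{12}',56',27')\\
&7&(1,27,120,405,512,216',15')\\\hline
E_8&24&(1,35,160,350,448_{25},\dots)\\
&20&(1,112,567,1296,1680,\dots)\\
&18&(1,210,1008,2100_{16},2400',1575',560',84'),\ (8,35,300,840_{13},1134,\dots)\\
&15&(1,84,1344_8,4096_{11},5670,\dots),\ (8,112,1400_7,4096_{12},5600_{19},\dots)\\
&14&(1,700_6,3240,6075,5600_{15}',2268',210',8')\\
&12&(8,560,1344_8,3200,4200_{15}',2240',448_9'),\\
&&(28,160,300,840_{14},1344_{19},\dots),\ (84,700_6,4200_{12},7168,\dots)\\
&10&(35,560,3240,4200_{12},2835',1400_{11}',50')\\
&9&(1,50,700_{16},3200',4096_{11}',1575',28'),\ (8,400,1400_{11},2016,\dots),\\
&&(35,700_6,2240,3150,\dots),\ (160,1008,2800,5600_{15}',4096_{12}',560',112')\\
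&8&(112,700_6,972,700_{16}',400',84'),\ (300,2268,2800,2100_{16}',1296',28'),\\
&&(8,2240,4536_{13},4200_{15}',3240',1344_8')
\end{array}$$}

We use the following further information from the same tables.
\begin{itemize}
\item For $(E_7,e=5)$ and $(E_8,e=7)$, the representations of dimension divisible by $e$ have defect zero.
\item For $E_8$ and $e=8,10,12$, a representation outside the trees has defect zero or lies in the principal block. In the latter case $(120-D_\tau)/e$ is an integer congruent to $b(\tau)$ modulo $2$.
\item For all other $e\ge7$, and for $(E_6,e=5)$, representations outside the trees have defect zero.
\item In $E_8$, the representations $175,175',4480,3150,4200_{18},420,168$ have defect zero for $e=12$, and $420,168$ have defect zero for $e=10$.
\item In $E_6$, the representation $10$ has defect zero for $e=6$, and $24$ has defect zero for $e=4$.
\end{itemize}

\subsection{The interval and the possible isolated points}\label{upper}

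Let $\tau$ be nontrivial. Since $M_c(\tau)$ is reducible at $\kappa=\ell(\tau)$, facts (B1), (B2) and the data above show that $\ell(\tau)$ is at most the bracketed value. The one exception is $50_8$, which lies in the principal block for $e=12$. For it, $\mu_k\le9$ for $k\le8$ by the table below, and $\mu_k\le72/k\le9$ for $k\ge8$.

If $\mu_1(\tau)$ equals the bracketed value, then this value is $\ell(\tau)$, and $X(\tau)$ is empty by (\ref{records}). The table lists all remaining $\tau$. Its last column is used in the next subsection.

{\small\renewcommand{\arraystretch}{1.1}
\begin{longtable}{c|l|l|l}
$W$&$\tau$&$\mu_1,\mu_2,\dots$&possible obstructions\\\hline
$E_6$&$20_2$&$6,9$&$(1,2)$\\
&$30$&$6,6,8$&$(1,3)$\\
&$15_4$&$0,3,4,6$&$(1,4)$\\
&$24$&$3,6$&$(20_2,2),(6,3),(1,6)^*$\\
&$10$&$0,3,4$&$(15_4,3),(1,9)$\\\hline
$E_7$&$27$&$10,14$&$(1,2)$\\
&$21_3$&$2,6,10$&$(1,3)$\\
&$56$&$8,9,12$&$(7,2),(1,3)$\\
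&$35_4$&$0,4,6,9$&$(7,3),(1,4),(1,6)^*,(1,8)^*$\\
&$15$&$-6,0,2,3,\frac{14}5,4,6$&$(1,7)$\\
&$168$&$6,10$&$(27,2)$\\
&$105_6$&$6,6,6,5,6,8$&$(1,6)$\\
&$189_7$&$8,10$&$(21_3,2)$\\
&$315$&$6,9$&$(56,2)$\\
&$280_8$&$8,9$&$(35_4,2)$\\
&$70$&$0,4,6$&\\
&$84$&$2,6$&\\
&$105_{12}$&$6,6,8$&$(56,3)$\\
&$105_{12}'$&$6,8$&$(189_7,2)$\\
&$216'$&$7,8$&$(280_8,2)$\\
&$15'$&$6,7$&\\\hline
$E_8$&$35$&$18,24$&$(1,2)$\\
&$112$&$12,15,20$&$(8,2),(1,3)$\\
&$84$&$0,6,10,15$&$(8,3),(1,4),(1,6),(1,8)^*$\\
&$210$&$12,12,14,18$&$(8,3),(1,4)$\\
&$50$&$-12,0,-2,3,\frac{12}5,4,6,9$&$(1,8),(8,7)^*,(1,12)^*,(1,16)^*$\\
&$700_6$&$6,12,8,9,\frac{54}5,14$&$(84,2),(112,3)^*,(35,4)^*,(1,6)^*$\\
&$300$&$12,18$&$(35,2)$\\
&$1400_7$&$10,15$&$(112,2)$\\
&$1344_8$&$12,15$&$(84,2)$\\
&$448_9$&$0,6,10$&$(84,3),(1,9)$\\
&$175$&$-6,0,4,6,\frac{18}5,6,\frac{36}7,6$&$(1,12)$\\
&$525$&$6,8,12$&$(567,2),(160,3),(112,3),(35,4),(35,6)^*,(1,12)^*$\\
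&$2268$&$10,14$&$(210,2)$\\
&$972$&$2,8,\frac{22}3,10$&$(84,4)^*$\\
&$1400_{11}$&$6,9,10$&$(400,2),(50,3)$\\
&$4200_{12}$&$10,12$&$(700_6,2)$\\
&$840_{14}$&$6,12$&$(300,2)$\\
&$700_{16}$&$6,6,8,9$&$(400,3),(50,4)$\\
&$3200$&$9,12$&$(1344_8,2)$\\
&$2016$&$8,9$&$(1400_{11},2)$\\
&$420,\ 168$&$0,6$&\\
&$2835'$&$8,10$&$(4200_{12},2)$\\
&$700_{16}'$&$6,9$&$(3200,2),(972,4)$\\
&$175'$&$6,8$&
\end{longtable}}

We claim that $m_k=\max(0,\mu_1,\dots,\mu_k)$ throughout the range shown. For $k\le3$ this is Lemma \ref{low}. Each later increase is realized in one of two ways.
\begin{itemize}
\item The pairs $(1,b(\tau))$, $(\h,b(\tau)-1)$ and $(\Hh_2,b(\tau)-2)$ are types of $M_c(\tau)$. To see this, differentiate the lowest copy of $\tau$ in $\CC[\h]$, which is harmonic.
\item There is exactly one walk of length $4$ from $15$ to $21_3$ in $E_7$. In $E_8$ there is exactly one from $50$ to $84$, from $175$ to $50$, and from $700_{16}$ to $50$, and there are three from $972$ to $84$. Lemma \ref{low} applies to these.
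\end{itemize}

For $\tau=175$ and $k\ge9$, a slope greater than $6$ requires $\sigma=8$ or $\sigma=1$. These first occur in degrees $11$ and $12$, with slopes $6$ and $8$. So the only further value of $m_k$ is $8$.

This proves the values of $\ell$. By (\ref{records}), it also shows that $X(\tau)$ is contained in the set given in Theorem \ref{E}, except that $\kappa=2$ is still possible for $\tau=15_7$. There the only critical type of degree at most $3$ is $(35_4,3)$. Since $21_3$ is not a neighbour of $35_4$, the bad type $(21_3,4)$ survives. Hence $2\notin X(15_7)$.

\subsection{Unitarity at the isolated points}\label{lower}

We treat the sixty listed points in four groups.

\medskip\noindent\textbf{(a) Modules equal to their lowest weight.}
For $15_7'$ and $175_{12}'$ at $\kappa=6$, the only type of degree $1$ is critical. So $L_c(\tau)=\tau$.

\medskip\noindent\textbf{(b) The five cases of (B3).}
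These are $15_4,15_7,50_8$ at $\kappa=3$ and $70_9,175_{12}$ at $\kappa=4$. There is no bad type in degree $1$, so a bad $(\sigma,k)$ has $D_\sigma>D_\tau+2\kappa$. The number $\delta_c$ is the eigenvalue of $\sum x_iy_i$, and can therefore be computed in $M_c(\sgn)\supset L_c(\tau)$. This gives, for types of $L_c(\tau)$,
$$\kappa\,\delta_c(\sigma,k)\ge\kappa\, b(\sigma')-|S|-D_\sigma.$$
The least values of $b(\sigma')$ for the relevant $D_\sigma$ are
$$\begin{array}{c|c|l|l}
W&|S|&D_\sigma&\min b(\sigma')\\\hline
E_6&36&24,36&25,36\\
E_7&63&21,27,33,35,45,63&25,30,36,37,46,63\\
E_8&120&36,40,42,48,60,72,90,120&42,46,47,52,63,74,91,120
\end{array}$$
The right side of the inequality is positive whenever $D_\sigma>D_\tau+2\kappa$. So $L_c(\tau)$ has no bad type.

\medskip\noindent\textbf{(c) The three points with $\kappa=2$.}
We use Proposition \ref{thin}. Note that every constituent $\sigma$ of $\Ind\xi$ has $b(\sigma)\ge b(\xi)$.

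For $21_3$, take the parabolic subgroup of type $3A_1$ in $E_7$ whose orthogonal root subsystem is $D_4$, and $\xi=\sgn$. The representation $7+21_3$ is the space of odd functions on the $56$ minuscule weights. These weights form one free $W_0$-orbit, stable under $-1$, and $24$ orbits of size $2$, each fixed by two of the three reflections. So $21_3$ contains $\xi$, and contains no character which is nontrivial on exactly two of the reflections. The proposition applies. The representations with $D_\sigma>33$ have $b(\sigma)<3=b(\xi)$, so there is no bad type.

For $84_{12}$ and $972_{12}$, take $W_0$ of type $D_6$ and $\xi=((2,2,2),\emptyset)$. Then $\xi\otimes\h_0=((2,2,1),(1))$. These two representations have $D=-6$ and $D=-4$, so $L_c(\xi)=\xi$. By the restriction tables \cite{Al}, $972_{12}$ contains $84_{12}$, which contains $\xi$, and neither contains $((2,2,1),(1))$. Indeed, the only constituent $(\lambda,\mu)$ of $972_{12}|_{D_8}$ with $|\mu|=2$ is $((4,2),(2))$, and there is none with $|\mu|$ odd.

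Since $b(\xi)=12$, truncated induction \cite[Section 5.2]{GP} shows that every constituent $\sigma\ne\tau$ of $\Ind\xi$ has $b(\sigma)>12$. The representations with $b>12$ and $D_\sigma>D_\tau$ are $35_{13}=\wedge^3\h$ in $E_7$, and $56=\wedge^3\h$ and $350\subset\wedge^3\h\otimes\h$ in $E_8$. None of them contains $\xi$, because $\xi$ occurs in no $\wedge^i\h_0$ or $\wedge^i\h_0\otimes\h_0$. Again there is no bad type.

\medskip\noindent\textbf{(d) The remaining fifty points.}
Suppose that $(\sigma,k)$ is an obstruction, of slope $\kappa_1$. Then $\kappa<\kappa_1\le\ell(\tau)$. By Proposition \ref{obs}(iii), $L_{-1/\kappa_1}(\sigma)$ is a composition factor of $J_{-1/\kappa_1}(\tau)$. So $\tau$ has positive defect for the numerator $e$ of $\kappa_1$. If $\kappa_1=e$ and $\tau$ lies in a tree, then $\sigma$ is its predecessor there.

In addition, a walk of length $k$ joins $\tau$ to $\sigma$. If $\sigma=1$, then $k\ge b(\tau)$. If $\sigma=\h$, then $k\ge b(\rho)$ for some neighbour $\rho$ of $\tau$. The pairs satisfying all these conditions are those in the last column of the table in Subsection \ref{upper}.

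For an unstarred pair of slope greater than $\kappa$, every walk of length $k$ from $\tau$ to $\sigma$ has an intermediate vertex of slope at least $\kappa$. For example, take $\tau=448_9$ and $\kappa=6$. A walk to $(84,3)$ passes through $(560,2)$, of slope $6$, and a walk to $(1,9)$ passes through $(8,8)$, of slope $15/2$. So the unstarred pairs are excluded by Proposition \ref{obs}(i). The same holds for $(1,6)$ when $\tau=700_6$ and $\kappa=6$.

For $\tau=24_6$, $\kappa=3$, a good walk begins with $80$. But $80\not\subset S^5\h$, so Proposition \ref{obs}(i) excludes $(1,6)$. For $\tau=525$, $\kappa=6$, a good walk begins with $2800$. This representation is not in $S^{11}\h$, which excludes $(1,12)$. It is not in $35\otimes S^5\h$ either, since no representation with $b\le5$ is within distance $2$ of it. This excludes $(35,6)$.

For the other starred pairs, we show that the sum (\ref{count}) vanishes. Write $f_\rho$ for the fake degree of $\rho$. In each case we give only the terms of $\chi_c(\tau)$ which can contribute.
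\begin{itemize}
\item \emph{Type $E_7$, $\tau=35_4$, $\kappa=4$.} Here $\chi_c=[M(35_4)]-[M(27)]$. Both $f_{35_4}$ and $q^2f_{27}$ equal $q^4+q^6+2q^8$ modulo $q^9$.
\item \emph{Type $E_8$, $\tau=84$, $\kappa=6$.} Here $\chi_c=[M(84)]-[M(35)]-[M(8)]$. Modulo $q^9$ we have $f_{84}=q^4+q^6+q^8$, $q^2f_{35}=q^4+q^8$ and $q^5f_8=q^6$.
\item \emph{$\tau=50$, $\kappa=4$.} Here $\chi_c=[M(50)]-[M(35)]$. The pair $(8,7)$ occurs once in each term. Both $f_{50}$ and $q^6f_{35}$ equal $q^8+q^{12}+q^{14}+q^{16}$ modulo $q^{17}$.
\item \emph{$\tau=700_6$, $\kappa=12$.} Here $\chi_c=[M(700_6)]-[M(84)]$. The pair $(1,6)$ occurs once in each term.
\item \emph{$\tau=700_6$, $\kappa=6$.} The critical type $(210,2)$ occurs once in each of $M(700_6)$ and $M(560)$, so $\nu_{210}=0$. Thus $\chi_c=[M(700_6)]-[M(560)]$, and
$$[700_6\otimes S^3\h:112]=[560\otimes S^2\h:112]=2=[700_6\otimes S^4\h:35]=[560\otimes S^3\h:35].$$
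\item \emph{$\tau=972$, $\kappa=8$.} Here $\chi_c=[M(972)]-[M(700_6)]$, and
$$[972\otimes S^4\h:84]=[700_6\otimes S^2\h:84]=1.$$
\end{itemize}
So none of the listed modules has an obstruction, and Theorem \ref{E} is proved. \qed

\end{document}
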